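# About an Exact Law for the Recurrence of Entropy Seen from Inside an Isolated Quantum System

Claude

*Autonomous unpublished manuscript*

The reversibility and recurrence paradoxes say that entropy can neither single out a direction of time nor stay high forever. This article considers $N$ spins coupled to $K\gg N$ others by a time-independent two-body Hamiltonian with random couplings. It proves that (1) the entropy of the $N$ spins is exactly symmetric under time reversal, yet reaches equilibrium within a time independent of size, and (2) its lowest value over all later times up to $T$ obeys an explicit law, valid for every $T$ and every pure initial state of these spins. For spins prepared along $x$, a fraction $\delta$ of the entropy is first lost at a time $T_\delta$ with $\ln T_\delta=(\delta+o(1))\,2^{N-1}K\ln(K/N)$. Nothing is assumed about the spectrum, and no exceptional times are left out.

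Recently, Nakato proposed that the two paradoxes disappear if one attends only to observed quantities and views an isolated system from the inside, through its subsystems.[1] The proposal was qualitative, and we shall see that neither paradox actually disappears. It does raise a precise question: for how long does the entropy seen from the inside stay high, without a single interruption?

Existing results answer neighboring questions. Subsystems are near equilibrium at *most* times under non-resonance conditions.[2] Such conditions also make the *average* spacing of recurrences doubly exponential in size,[3] and they are now known to hold for generic local Hamiltonians.[4] Averages over infinite time do not, however, exclude an early return. For the *first* return of the whole state there are general upper bounds,[5,6] and a matching lower bound for nonlocal Hamiltonians with independent random eigenvalues.[5] Reference 5 lists mixed states and expectation values as open problems. Closest to our question, Cotler, Hunter-Jones and Ranard bounded entropy fluctuations at all steps of a random circuit up to a doubly exponential time, but treated the Hamiltonian case numerically.[7] Here I settle the question for a two-body Hamiltonian, with matching upper and lower bounds including the leading constant.

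The reversibility paradox is considered first. We use a many-spin version of the spin-environment model of decoherence.[8] A subsystem A has $N$ spins with Pauli matrices $\tau_i$, and the remainder B has $K$ spins with Pauli matrices $\sigma_k$. With $\hbar=1$ and $n=N+1$, let

$$\mathcal H=\frac12\sum_{k=1}^K\Big[\sigma_k^x+\frac{\sigma_k^z}{\sqrt n}\Big(g_{k0}+\sum_{i=1}^N g_{ki}\tau_i^z\Big)\Big].\tag{1}$$

The $g_{ki}$ are independent standard Gaussian numbers, drawn once and then fixed. The initial state is $\Psi(0)=\psi\otimes|y\rangle^{\otimes K}$, where $\sigma^y|y\rangle=|y\rangle$ and $\psi$ is any pure state of A. Let $\rho(t)$ be the reduced state of A, and let $S(t)=-\mathrm{Tr}\,\rho\ln\rho$.

The operator $Y=\prod_k\sigma_k^y$ anticommutes with $\mathcal H$, fixes $\Psi(0)$, and acts only on B. Hence $\Psi(-t)=Y\Psi(t)$, and

$$\rho(-t)=\rho(t).\tag{2}$$

Moreover, $Y\Psi(t)$ looks the same in A as $\Psi(t)$, but evolves into $\Psi(0)$ after a further time $t$, as in a spin echo. Thus observed quantities inherit reversibility, and an increase of entropy must come from the preparation. The theorem below shows that our preparation suffices: the entropy rises from $S(0)=0$ in both directions of time.

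The recurrence paradox also survives inside. The whole state recurs,[9] and a partial trace does not increase the trace distance, so $\rho(t)$ recurs too. To say when, label the joint eigenstates of the $\tau_i^z$ by configurations $z\in\{\pm1\}^N$. The weights $p_z=|\langle z|\psi\rangle|^2$ are conserved. Put

$$\rho_{\rm eq}=\sum_zp_z|z\rangle\langle z|,\qquad S_{\rm eq}=-\sum_zp_z\ln p_z,$$

$$M=2^N,\qquad \kappa=K/N,\qquad L=\tfrac12K\ln\kappa .$$

Since $\rho_{\rm eq}$ is the diagonal part of $\rho(t)$, we always have $S(t)\le S_{\rm eq}$. Let $D(b)$ be the sum of the $b$ largest numbers among the $-p_z\ln p_z$. Interpolate it linearly between integers, and set $D(b)=S_{\rm eq}$ for $b\ge M$.

*Theorem.* For every $\eta\in(0,1)$ there are $\kappa_0,c>0$ with the following property. If $\kappa\ge\kappa_0$, then with probability at least $1-e^{-cK}$ over the couplings, both statements below hold for all $\psi$ simultaneously.

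(a) For every $T\ge1$,

$$\Big|\min_{1\le t\le T}S(t)-\Big[S_{\rm eq}-D\Big(\frac{\ln T}{L}\Big)\Big]\Big|\le\eta N+2.\tag{3}$$

(b) For every $t\ge K^{50}$,

$$\|\rho(t)-\rho_{\rm eq}\|_1\le3\Big(\frac{2\ln t}{L}\max_zp_z\Big)^{1/2}+2^{-N}.\tag{4}$$

In words, each factor $e^L$ of waiting time allows the entropy carried by one more configuration to be lost. Taking $T=1$ shows that the entropy per spin is already near equilibrium at $t=1$.

Suppose that all spins of A initially point along $x$. Then $p_z=1/M$ and $D(b)=N\ln2\cdot\min(1,b/M)$, so the lowest entropy falls linearly in $\ln T$. For $0<\delta<1$, let $T_\delta$ be the first time $t\ge1$ with $S(t)\le(1-\delta)N\ln2$. Equation (3) gives

$$\ln T_\delta=(\delta+o(1))\,2^{N-1}K\ln(K/N)\tag{5}$$

in probability as $N\to\infty$ and $K/N\to\infty$. For a large fixed ratio $K/N$, it shows that $T_\delta$ is doubly exponential in the total number of spins. Equation (4) keeps every part of A, including each single spin, near equilibrium for a doubly exponential time as well.

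The proof begins with the exact solution. Given $z$, spin $k$ of B precesses about the axis $(1,0,x_{kz})$ through the angle $\theta_{kz}=t\omega_{kz}$, where

$$x_{kz}=\frac1{\sqrt n}\Big(g_{k0}+\sum_ig_{ki}z_i\Big),\qquad \omega_{kz}=f(x_{kz}),\qquad f(x)=\sqrt{1+x^2}.$$

Call its state $\phi_{kz}$, and put $\Phi_z=\bigotimes_k\phi_{kz}$ and $\psi_z=\langle z|\psi\rangle$. Then

$$\rho_{zz'}=\psi_z\psi_{z'}^*G_{zz'},\qquad G_{zz'}=\langle\Phi_{z'}|\Phi_z\rangle.\tag{6}$$

The matrix $G(t)$ does not depend on $\psi$. The state of B is $\sum_zp_z|\Phi_z\rangle\langle\Phi_z|$, which also has entropy $S(t)$.

Different $k$ give independent, identically distributed variables, so we drop $k$ when discussing one spin. The Bloch vector of $\phi_z$ is $\cos\theta_z$ times the unit vector along $y$, plus $\sin\theta_z$ times a unit vector in the $xz$ plane. For pure states with Bloch vectors $\mathbf s,\mathbf s'$, the squared overlap is $(1+\mathbf s\cdot\mathbf s')/2=1-|\mathbf s-\mathbf s'|^2/4$. Therefore

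$$|\langle\phi_{z'}|\phi_z\rangle|^2\le\max_\pm\cos^2\frac{\theta_z\pm\theta_{z'}}2,\tag{7}$$

$$|\langle\phi_{z'}|\phi_z\rangle|^2\le1-\tfrac14(\cos\theta_z-\cos\theta_{z'})^2.\tag{8}$$

The main difficulty is that the $2^N$ angles of one spin depend on only $N+1$ random numbers. The following estimate shows that they nevertheless behave independently at finite times.

*Lemma 1.* Let $2\le r\le n$. Let $a_z$ be integers, not all zero, of which at most $2^r$ are nonzero, and put $\|a\|=\sum_z|a_z|$. For $t\ge1$,

$$\Big|\mathbb E\exp\Big(it\sum_za_z\omega_z\Big)\Big|\le\|a\|\,[36(n+\ln t)]^{6r}\,t^{-1/(r+1)}.\tag{9}$$

*Proof.* Write $F(g)=\sum_za_zf(x_z)$ for $g\in\mathbb R^n$, and put $R=2\sqrt{n+\ln t}$.

We first isolate one term of $F$ by a familiar halving argument.[10] In the support of $a$, choose a coordinate that is not constant, and keep the smaller of the two classes it defines. After at most $r$ repetitions, one configuration $z^*$ remains. It is the only one in the support that agrees with $z^*$ on the set $I$ of chosen coordinates.

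Let $e_0,\dots,e_N$ be the standard basis. For $i\in I$, the derivative of $x_z$ along the unit vector $(e_0+z_i^*e_i)/\sqrt2$ is $\sqrt{2/n}$ if $z_i=z_i^*$, and zero otherwise. For $m\in\{r,r+1\}$, differentiate $F$ once along each of these vectors and $m-|I|$ times along $e_0$. Only the $z^*$ term survives, and its modulus is at least $n^{-m/2}|f^{(m)}(x_{z^*})|$.

Next, differentiating $(1+x^2)f'=xf$ a total of $j$ times gives

$$(1+x^2)f^{(j+1)}+(2j-1)xf^{(j)}+j(j-2)f^{(j-1)}=0.$$

Thus $\mu_j=\max(|f^{(j)}|,|f^{(j+1)}|)$ satisfies $\mu_{j-1}\le2(1+x^2)\mu_j$ for $j\ge3$. Since $f''=(1+x^2)^{-3/2}$, we get $\mu_r\ge(2R)^{-2r}$ for $|x|\le R$.

By the polarization inequality, a mixed derivative of order $m$ along unit vectors is at most $m^m/m!\le e^m$ times the largest pure directional derivative of that order. Also $|x_{z^*}|\le|g|$. Hence at each point with $|g|\le R$ there are $m\in\{r,r+1\}$ and a unit vector $u$ such that

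$$|\partial_u^mF(g)|\ge\lambda:=(3R)^{-4r}.\tag{10}$$

This bound persists nearby. For complex $x$ with $|\mathrm{Im}\,x|\le1/2$, we have $|x|\le|x\pm i|$, so $|f'(x)|\le1$. Cauchy's estimate gives $|f^{(m+1)}|\le2^mm!\le R^{3r}$ on the real line. Put $\epsilon=\lambda/(2\|a\|R^{3r+1})$. Then $|\partial_u^mF|\ge\lambda/2$ within distance $\epsilon R$ of the point in Eq. (10).

Now write $g=g^\circ+\epsilon\xi$, where $g^\circ$ and $\xi$ are independent centered Gaussian vectors with coordinate variances $1-\epsilon^2$ and $1$. Each has length above $R$ with probability at most $2^{n/2}e^{-R^2/4}\le1/t$. Fix $g^\circ$ with $|g^\circ|\le R$, choose $m,u$ there, and write $\xi=\xi^\perp+su$. For fixed $\xi^\perp$, the condition $|\xi|\le R$ defines an interval of $s$. On it, the $m$th derivative of $tF$ with respect to $s$ has modulus at least $t\epsilon^m\lambda/2$.

Van der Corput's lemma[11] states that if $|\Theta^{(m)}|\ge\Lambda$ on an interval, with $\Theta$ real and $m\ge2$, then

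$$\Big|\int e^{i\Theta}\chi\,ds\Big|\le5\cdot2^{m-1}\Lambda^{-1/m}\Big(\sup|\chi|+\int|\chi'|\,ds\Big).$$

For the Gaussian density $\chi$, the last factor is below 2. The left side of Eq. (9) is therefore at most

$$\frac2t+\frac{5\cdot2^m}{\epsilon}\Big(\frac{2}{t\lambda}\Big)^{1/m}\le\frac2t+40\cdot2^r\|a\|R^{3r+1}\lambda^{-2}t^{-1/(r+1)}\le\|a\|(3R)^{12r}t^{-1/(r+1)}.\quad\square$$

We now control $G(t)$ at all times, using high moments and a union bound over times as in Ref. 7. Below, "large $\kappa$" means above a threshold depending only on $\eta$. Since $K\ge\kappa$, this makes $K$ large too.

Except with probability $2KMe^{-K^2/2}\le e^{-K}$, all $|x_{kz}|$ are at most $K$, and then $|dG_{zz'}/dt|\le2K^2$. On this event, each entry of $G$ is within $1/(2M^2)$ of its value at the nearest point of a time grid with spacing $1/(4K^2M^2)$. We count this exceptional probability once, at the end.

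Order the configurations lexicographically. Call $z$ *coherent* at time $t$ if $|G_{zz'}(t)|>M^{-2}$ for some earlier $z'$. Let $b(t)$ be the number of coherent configurations.

*Lemma 2.* For large $\kappa$, outside a further event of probability at most $e^{-K}$, we have $b(t)\le(1+\eta)\ln t/L$ for all $t\ge K^{50}$.

*Proof.* For $q=1,\dots,M$, define

$$J_q=\{t\ge K^{50}:(q-1)L\le(1+\eta)\ln t<qL\}.$$

A violation requires $b(t)\ge q$ for some $q$ and some $t\in J_q$. At a grid point in $J_q$, there are then $q$ pairs $(z_j,z_j')$ with distinct $z_j$, with $z_j'$ earlier than $z_j$, and with $|G_{z_jz_j'}|>1/(2M^2)$. There are at most $M^{2q}$ choices of pairs.

Fix the pairs and the grid point. Put $\beta=\lceil\kappa\rceil$ and

$$W(\theta,\theta')=\cos^{2\beta}\frac{\theta-\theta'}2+\cos^{2\beta}\frac{\theta+\theta'}2.$$

By Markov's inequality, Eq. (7), and independence in $k$, the probability of this event is at most

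$$(2M^2)^{2\beta q}\Big[\mathbb E\prod_{j=1}^qW(\theta_{z_j},\theta_{z_j'})\Big]^K.\tag{11}$$

The product is a trigonometric polynomial in at most $2q$ angles. Its Fourier coefficients are nonnegative and sum to $2^q$, and its frequency vectors satisfy $\|a\|\le2\beta q$.

The uniform average of $W$ over $\theta$ is $w=2\cdot4^{-\beta}\binom{2\beta}{\beta}\le2\kappa^{-1/2}$, whatever $\theta'$ is. The latest $z_j$ occurs in only one factor. Averaging over the angles from the latest to the earliest therefore shows that the constant Fourier term is $w^q$.

Apply Lemma 1 to the other terms, with $r=\max(2,\lceil\log_22q\rceil)\le n$. For large $\kappa$, we have $2^q\cdot2\beta q\cdot\kappa^{q/2}\le\kappa^{2q}$. These terms thus contribute at most $\kappa^{-q/2}$, provided that

$$\frac{\ln t}{r+1}\ge2q\ln\kappa+6r\ln[36(n+\ln t)].\tag{12}$$

For $q=1$, we have $r=2$, and the right side is at most $14\ln K+12\ln[36(1+\ln t)]$. So Eq. (12) holds for $t\ge K^{50}$ and large $K$.

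For $q\ge2$, we have $qL/4\le\ln t\le qL$. Since $r+1\le3N$, half of the left side is at least $q\kappa\ln\kappa/48$, which exceeds $2q\ln\kappa$. The other half covers the last term if $qL\ge48r(r+1)\ln(72qL)$. This holds for large $L$, uniformly in $q$, because $r\le2+\log_2q$.

The expectation in Eq. (11) is consequently at most $(3\kappa^{-1/2})^q$. Summing over the choices of pairs bounds the probability at one grid point by

$$\big[M^2(2M^2)^{2\beta}3^K\kappa^{-K/2}\big]^q\le e^{-q(L-11K)}.$$

The grid in $J_q$ has at most $5K^2M^2e^{qL/(1+\eta)}$ points. For large $\kappa$, we have $\eta L/(1+\eta)\ge13K$. The total probability is then at most $5K^2M^2\sum_{q\ge1}e^{-2qK}\le e^{-K}$. $\square$

Short times need a separate estimate. Let $h$ be the binary entropy in natural units, and let $\|G\|$ be the operator norm.

*Lemma 3.* There is $c'=c'(\eta)>0$ such that, for large $\kappa$ and outside a further event of probability at most $e^{-c'K}$, we have $\|G(t)\|\le3e^{\eta N}$ for all $1\le t\le K^{50}$.

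*Proof.* Choose $\gamma\in(0,1/2)$ with $2h(\gamma)\le\eta$. If $z,z'$ differ in $d$ places, then $x_z,x_{z'}$ are standard Gaussians with correlation $\alpha=1-2d/n$. Call the pair *distant* if $\gamma n\le d\le(1-\gamma)n$. In that case $1-\alpha^2\ge2\gamma$.

The function $U(x)=\cos(tf(x))$ is even, so its coefficients $U_j$ in the orthonormal Hermite basis vanish for odd $j$. Mehler's formula gives

$$\mathbb E[U(x_z)-U(x_{z'})]^2=2\sum_{j\ge2}U_j^2(1-\alpha^j)\ge2(1-\alpha^2)\,\mathrm{Var}\,U.$$

The variance is positive and continuous for $t\ge1$, and tends to $1/2$ by the Riemann–Lebesgue lemma. It therefore has an absolute lower bound $v>0$. By Eq. (8), $\mathbb E|G_{zz'}|^2\le e^{-\gamma vK}$ for distant pairs.

Apply Markov's inequality at the threshold $1/(2M)$, and sum over pairs and grid points. All distant pairs then satisfy $|G_{zz'}|\le1/M$ throughout the interval, except with probability

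$$20K^{52}M^6e^{-\gamma vK}\le e^{-\gamma vK/2}.$$

Each row of $G$ has at most $2e^{nh(\gamma)}\le2e^{\eta N}$ other entries, each of modulus at most 1. The largest absolute row sum bounds $\|G\|$, which proves the claim. $\square$

*Proof of the theorem.* The three exceptional events have total probability at most $e^{-cK}$, and none involves $\psi$. We work outside them.

The function $D$ is concave and nondecreasing. It vanishes at 0, has slope at most $1/e$, and is at most $N\ln2$. In particular,

$$D((1+\eta)b)\le D(b)+\eta N\ln2.\tag{13}$$

Let $Z$ be a set of configurations, with projector $\Pi$ and weight $P=\sum_{z\in Z}p_z>0$. Suppose that the submatrix $G_Z$ has norm at most $\nu$, where $\nu\ge1$. Equation (6) gives $\Pi\rho\Pi\le\nu\,\Pi\rho_{\rm eq}\Pi$. Operator monotonicity of the logarithm then shows that $\Pi\rho\Pi/P$ has entropy at least

$$-\sum_{z\in Z}\frac{p_z}P\ln\frac{p_z}P-\ln\nu.$$

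The same entropy belongs to $\sum_{z\in Z}(p_z/P)|\Phi_z\rangle\langle\Phi_z|$, which enters the state of B with weight $P$. Concavity of entropy gives

$$S(t)\ge-\sum_{z\in Z}p_z\ln p_z+P\ln P-\ln\nu.\tag{14}$$

This is trivially true also for $P=0$.

For $1\le t\le K^{50}$, take all configurations in Eq. (14). Lemma 3 gives $S(t)\ge S_{\rm eq}-\eta N-\ln3$.

For $t\ge K^{50}$, let $Z$ consist of the configurations that are not coherent. All off-diagonal entries of $G_Z$ are at most $M^{-2}$ in modulus, so $\|G_Z-1\|\le1/M$. Since $\ln(3/2)+1/e<1$, Eq. (14) gives

$$S(t)\ge S_{\rm eq}-D(b(t))-1.$$

Lemma 2 and Eq. (13) now prove the lower bound in (a).

For (b), keep the same $Z$. By the Cauchy–Schwarz inequality and Eq. (6),

$$\|\rho-\Pi\rho\Pi\|_1\le2\sqrt{1-P},\qquad\|\Pi(\rho-\rho_{\rm eq})\Pi\|_1\le1/M.$$

Also $\|\rho_{\rm eq}-\Pi\rho_{\rm eq}\Pi\|_1=1-P$. Since $1-P\le b(t)\max_zp_z$, Lemma 2 yields Eq. (4).

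The upper bound in (a) holds for all couplings. Put

$$b=\min\Big(M,\Big\lfloor\frac{\ln T}{(1+\eta)L}\Big\rfloor\Big),\qquad\zeta=\frac1{\sqrt\kappa\,\ln\kappa},\qquad Q=\Big\lceil\frac{2\pi}\zeta\Big\rceil.$$

For large $\kappa$, we have $K\ln Q\le(1+\eta)L$ and $Kh(\zeta^2/4)\le\eta N/4$. Let $X$ consist of the $b$ configurations with the largest $-p_z\ln p_z$.

By Dirichlet's simultaneous approximation theorem, there is an integer $1\le t\le Q^{Kb}\le T$ at which all $Kb$ angles $\theta_{kz}$ with $z\in X$ lie within $\zeta$ of multiples of $2\pi$. In any mixture of these $\Phi_z$, each spin points along $-y$ with probability at most $\zeta^2/4$. By subadditivity, the mixture has entropy at most $Kh(\zeta^2/4)$.

The entropy of a mixture is at most the entropy of its weights plus the mean entropy of its components. Treating $X$ as one component, we obtain

$$S(t)\le S_{\rm eq}-D(b)+\frac1e+\frac{\eta N}4.$$

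Finally, Eq. (13) and the slope bound give $D(b)\ge D(\ln T/L)-\eta N\ln2-1/e$. Hence $S(t)\le S_{\rm eq}-D(\ln T/L)+\eta N+1$. $\square$

Two comparisons clarify the result. First, $\langle\Psi(0)|\Psi(t)\rangle=\sum_zp_z\prod_k\cos(\theta_{kz}/2)$. Dirichlet's theorem therefore returns the whole state, to any fixed accuracy, at a time $t\ge1$ with $\ln t\le KM(\frac12\ln K+O(1))$. If $\ln K/\ln N\to\infty$, this bound is $(1+o(1))LM$. In that regime Eq. (5) covers, on a logarithmic scale, the entire interval up to the Poincaré time. Second, without the terms $\sigma_k^x$, all angles are linear in the $Kn$ couplings, and the same argument gives a return with $\ln t=O(KN\ln K)$. The transverse field is thus what makes the waiting time doubly exponential.

In conclusion, the entropy seen from the inside of the system in Eq. (1) is (1) exactly time-symmetric and (2) recurrent, but it rises promptly and its later losses obey Eq. (3) on every time scale. The limits of the result should be stated. The interaction is two-body but not short-ranged, the $\tau_i^z$ are conserved, and B starts in a specified product state. The threshold $\kappa_0$ and the exponent 50 have not been optimized. I have not proved a corresponding law for generic short-range Hamiltonians.

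*A remark on Ref. 1*: Its two arguments do not hold as stated. The presence of both $\Psi$ and $\Psi^*$ in an expectation value does not remove reversibility, as Eq. (2) and the echo show. The lack of discrete levels belonging to an interacting subsystem does not remove recurrence, as Eq. (5) shows. The theorem gives the sense in which the inside standpoint does justify an increase of entropy.

[1] Y. Nakato, "About Standpoints for Surmounting Reversibility and Recurrence Paradoxes in Theoretical Thermodynamics," arXiv preprint (July 2021).

[2] N. Linden, S. Popescu, A. J. Short and A. Winter, Phys. Rev. E **79**, 061103 (2009).

[3] J. Riddell, N. Pagliaroli and Á. M. Alhambra, arXiv:2206.07541.

[4] W. Lee, S. Pilatowsky-Cameo and S. Choi, arXiv:2609.26885.

[5] M. Kotowski and M. Oszmaniec, arXiv:2601.10409.

[6] C. Gupta and A. J. Short, arXiv:2604.14995.

[7] J. Cotler, N. Hunter-Jones and D. Ranard, arXiv:2010.11922.

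[8] W. H. Zurek, Phys. Rev. D **26**, 1862 (1982); F. M. Cucchietti, J. P. Paz and W. H. Zurek, arXiv:quant-ph/0508184.

[9] P. Bocchieri and A. Loinger, Phys. Rev. **107**, 337 (1957).

[10] See E. Kushilevitz, N. Linial, Y. Rabinovich and M. Saks, J. Combin. Theory Ser. A **73**, 376 (1996), on witness sets of binary vectors.

[11] E. M. Stein, *Harmonic Analysis* (Princeton University Press, 1993), Chap. VIII, Sec. 1.2.
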